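\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\lo}{\Pi_{\rm lo}}
\newcommand{\hi}{\Pi_{\rm hi}}

\begin{document}

\title[2-D compressible hyperbolic liquid crystals]{Global well-posedness and energy decay for the 2-D compressible Ericksen--Leslie hyperbolic model with equal wave speeds}
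\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simplified Ericksen--Leslie hyperbolic system for a compressible liquid crystal in the plane, with no damping on the director. When sound and director waves travel at the same speed, we prove that small, smooth and localized perturbations of a constant state exist for all time. These solutions do not scatter: the energy of the director tends to zero at a logarithmic rate. For unequal speeds we prove existence up to time $\exp(c_0\ep^{-2})$. The proof has two main ingredients. (i) Huang, Jiang and Zhao observed in the incompressible case that the velocity is a good unknown, square integrable in space-time across the light cone. We derive a compressible substitute for their estimate from a cancellation in the acoustic Green's function. (ii) The director stress makes the fluid expand along the cone, and this expansion acts on the director as a cubic damping.
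\end{abstract}

\maketitle

\section{Introduction}

The continuum theory of nematic liquid crystals goes back to Ericksen \cite{Er} and Leslie \cite{Le}. If the fluid is compressible and the inertia of the molecules is kept, the density $\rho$, the velocity $u$ and the unit director $d$ obey
\begin{equation}\label{full}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho\dot u+\nabla P(\rho)=\mathcal Lu-\dv\big(\nabla d\odot\nabla d-\tfrac12|\nabla d|^2I\big)+\dv\mathsf S_L,\\
&\rho\ddot d=\Delta d+\varkappa d+\lambda_1(\dot d+\mathsf Bd)+\lambda_2\mathsf Ad;
\end{aligned}\right.
\end{equation}
see \cite{JLT}. The dot stands for $D_t=\p_t+u\cdot\nabla$, and $(\nabla d\odot\nabla d)_{ij}=\p_id\cdot\p_jd$. The matrices $\mathsf A,\mathsf B$ are the symmetric and skew parts of $\nabla u$, $\mathsf S_L$ is the Leslie stress, and $\varkappa$ is the multiplier for the constraint $|d|=1$. The viscosity and the sound speed $c$ are given by
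\[
\mathcal Lu=\dv\mathbb Su,\qquad \mathbb Su=\mu\nabla u+(\nu-\mu)(\dv u)I,\qquad \nu\ge\mu>0,\qquad c^2=P'(1)>0,
\]
with $P$ smooth. Linear director waves have speed $1$.

Jiang and Luo \cite{JL} for incompressible flow, and Jiang, Luo and Tang \cite{JLT} for \eqref{full}, proved local well-posedness. They also obtained small global solutions when $\lambda_1<0$, a condition that damps the director. Without damping one has to rely on dispersion. In three dimensions this was done by Cai and Wang \cite{CW} and by Huang, Jiang, Luo and Zhao \cite{HJLZ1} for incompressible flow, and by the latter authors \cite{HJLZ2} for the simplified compressible system. In two dimensions Huang, Jiang and Zhao \cite{HJZ} proved that small solutions of the simplified incompressible system live for a time $e^{C/\ep}$. For the undamped compressible system in the plane we know of no result beyond the local theory. Much more is known when the director equation is parabolic; see \cite{LW,MY} for recent work with large data.

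Two lines of work on wave equations are also relevant. In the plane, cubic terms are critical for small data, and global existence holds under null conditions, as in Alinhac's work \cite{Al}. It also holds for dissipative terms such as that in $\Box\phi=-(\p_t\phi)^3$. In that case Kubo \cite{Ku} and Katayama, Murotani and Sunagawa \cite{KMS} found logarithmically improved decay by studying an ordinary differential equation along rays. Lindblad \cite{Li} used such equations to treat quasilinear problems without a null condition.

In this paper $x\in\R^2$, $d\in\mathbb S^1$, and we consider the simplified model $\mathsf S_L=0$, $\lambda_1=\lambda_2=0$. As in \cite{HJZ}, the substitution $d=(\cos\phi,\sin\phi)$ removes the wave map nonlinearity and leaves
\begin{equation}\label{main}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho D_tu+\nabla P(\rho)=\mathcal Lu-\Delta\phi\,\nabla\phi,\\
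&\rho D_t^2\phi=\Delta\phi .
\end{aligned}\right.
\end{equation}
We write
\[
U=(\rho-1,u,D_t\phi,\nabla\phi),\qquad E_d(t)=\frac12\int\big(\rho|\dot d|^2+|\nabla d|^2\big)\,dx,\qquad \ell(t)=1+\ep^2\log(1+t).
\]

\begin{theorem}\label{T1}
Let $c=1$. There are $K\in\mathbb N$ and $\ep_0,C>0$ with the following property. If
\begin{equation}\label{data}
\|\jb x^3U(0)\|_{H^K}\le\ep\le\ep_0,
\end{equation}
then \eqref{main} has a unique global solution with $\jb x^3U\in C([0,\infty);H^K)$. For all $t\ge0$ it satisfies:

(i) Energy bounds:
\[
\|U(t)\|_{H^K}\le C\ep\jb t^{1/100},\qquad \tfrac12E_d(0)\,\ell(t)^{-C}\le E_d(t)\le C\ep^2\ell(t)^{-1/16}.
\]

(ii) Decay estimates:
\begin{gather*}
\|(\rho-1,u)\|_{L^2}\le C\ep\jb t^{-1/5},\qquad \|\nabla(\rho,u)\|_{L^\infty}\le C\ep\jb t^{-1},\\
\|(\dot d,\nabla d)\|_{L^\infty}\le C\ep\jb t^{-1/2}\ell(t)^{-1/2}.
\end{gather*}
\end{theorem}

\begin{theorem}\label{T2}
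Let $c>0$ be arbitrary. There are $K,\ep_0,c_0>0$ such that, under \eqref{data}, the solution of \eqref{main} exists on $[0,\exp(c_0\ep^{-2})]$.
\end{theorem}

\begin{remark}
By (i), viscosity eventually absorbs all the energy of the director, although the linearized director equation conserves energy. So $\phi$ does not approach any nonzero free wave in the energy norm, in contrast with the three-dimensional result of \cite{HJLZ2}. The lower bound shows that the loss really is logarithmic. We have not tried to optimize $K$ or the exponent $1/16$.
\end{remark}

\begin{remark}
The condition $c=1$ is a restriction and not a normalization. It is the resonant case, in which the director forces the fluid on its own sound cone. We do not prove global existence for $c\ne1$. There the quantity $\p_ru_r$ in \eqref{radial} below need not have a sign, and we lose control of $\nabla^2\phi$ after the time in Theorem \ref{T2}.
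\end{remark}

The main obstacle is the loss of the null structure. In \cite{HJZ} the constraint $\dv u=0$ makes the radial velocity small. Here the director stress drives a radial velocity gradient of size $\ep^2/t$ along the cone, which is not integrable in time. The proof rests on the following points.

\smallskip
\emph{1. The velocity as a good unknown.} When vector fields are applied to the director equation, the worst term has all of them on the fluid variables. The idea of \cite{HJZ} is to control it by the space-time bound $u/\jb{t-r}\in L^2L^2$, which follows from Alinhac's ghost weight. We follow this idea, but outgoing sound waves now travel with the cone, and the ghost weight does not see them. Size estimates for the Green's function miss the bound by a logarithm, which is enough only for Theorem \ref{T2}. We remove the logarithm in Proposition \ref{trace}, using that the kernel has almost zero mean along the tangent to its wave front.

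\smallskip
\emph{2. Cubic damping.} Near the cone we show that $\p_ru_r\approx(\p_r\phi)^2/(2\nu)$. So the fluid expands there, and $w\approx r^{1/2}\p_r\phi$ satisfies $\dot w\approx-w^3/(4\nu t)$ along the outgoing characteristics. This gives the sharp bounds that the energy estimates need, and it gives the decay of $E_d$.

\smallskip
\emph{3. Few vector fields.} We apply the scaling field once and the rotation field twice, and interpolate with a high Sobolev norm, in the spirit of \cite{IP}. All three weighted estimates then follow from one estimate for the linearized system. The scaling field is commuted with the viscosity as in \cite{CLLM,CW,HJZ}.

\smallskip
Section \ref{s2} rewrites the system. Section \ref{s3} introduces the norms and reduces both theorems to a bootstrap proposition. Section \ref{s4} derives decay from energy bounds, Section \ref{s5} proves the weighted $L^2$ estimate across the cone, and Section \ref{s6} proves the energy bounds. Section \ref{s7} closes the bootstrap.

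\smallskip
\noindent{\bf Notations.} We write $\jb x=(1+|x|^2)^{1/2}$ and $\|\cdot\|=\|\cdot\|_{L^2(\R^2)}$. Polar coordinates are $x=r\omega$, $\omega=(\cos\theta,\sin\theta)$, and $\sigma=r-t$. For a vector $u$ we set $u^\perp=(-u_2,u_1)$. The symbols $u_r=u\cdot\omega$ and $u_\theta=u\cdot\omega^\perp$ denote components, never derivatives. The letter $\kappa$ denotes small positive constants.

\section{Energy law and reformulation}\label{s2}

\subsection{The first-order system}
Put $n=\rho-1$, $\zeta=D_t\phi$, $\psi=\nabla\phi$, and
\[
V=(n,u),\qquad \Phi=(\zeta,\psi),\qquad \Sigma=\psi\otimes\psi-\tfrac12|\psi|^2I .
\]
Then $U=(V,\Phi)$ and $\dv\Sigma=\psi\dv\psi$, and \eqref{main} becomes
\begin{equation}\label{sys}
\begin{aligned}
&D_tn+\rho\dv u=0,&&\rho D_tu+\nabla P(\rho)=\mathcal Lu-\dv\Sigma,\\
&\rho D_t\zeta=\dv\psi,&&\p_t\psi+\nabla(u\cdot\psi)=\nabla\zeta .
\end{aligned}
\end{equation}
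Since $\psi$ is a gradient, the last equation can also be written as $D_t\psi_i-\p_i\zeta=-\p_iu\cdot\psi$. The energy densities
\[
e_d=\tfrac12(\rho\zeta^2+|\psi|^2),\qquad e=e_d+\tfrac12\rho|u|^2+\rho\int_1^\rho\frac{P(z)-P(1)}{z^2}\,dz
\]
satisfy $e\approx|U|^2$ for small $U$, and
\begin{gather}
\p_te_d+\dv(e_du-\zeta\psi)=-\Sigma:\nabla u,\label{ed}\\
\p_te+\dv\big(eu+(P(\rho)-P(1))u+\Sigma u-\zeta\psi-(\mathbb Su)^Tu\big)=-\mathbb Su:\nabla u\le-\mu|\nabla u|^2.\label{etot}
\end{gather}

\subsection{The conservative form}
Let $m=\rho u$, $q=\rho\zeta$, $\cV=(n,m)$ and $\cA(n,m)=(-\dv m,-c^2\nabla n+\mathcal Lm)$. Then
\begin{gather}
(\p_t-\cA)\cV=-(0,\dv(\Sigma+\cN)),\qquad \cN=m\otimes u+(P(\rho)-P(1)-c^2n)I+\mathbb S(nu),\label{consV}\\
\p_tq-\dv\psi=-\dv(qu),\qquad \p_t\psi-\nabla q=-\nabla(u\cdot\psi+n\zeta).\label{consP}
\end{gather}
Let $\Pi_\lambda$, $\lambda\in2^{\mathbb Z}$, be the Littlewood--Paley projections, $\lo=\sum_{\lambda\le1}\Pi_\lambda$ and $\hi=1-\lo$. We use the standard bound \cite{Ka,HZ}
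\begin{equation}\label{semi}
\|e^{\tau\cA}\Pi_\lambda f\|\les e^{-\kappa\min(\lambda,1)^2\tau}\|\Pi_\lambda f\|.
\end{equation}

\section{Preliminaries and the main proposition}\label{s3}

\subsection{Vector fields and function spaces}
Let $S=t\p_t+r\p_r$, and let $\Omega=\p_\theta$ act on Cartesian components. Let $\tO=\Omega$ on scalars and $\tO u=\Omega u-u^\perp$ on vectors. The linearization of \eqref{sys} at $U$, with sources $H$ and $F=(F_1,F_2)$, is
\begin{equation}\label{lin}
\begin{aligned}
&D_tn'+\rho\dv u'=-n'\dv u-u'\cdot\nabla n,\\
&\rho D_tu'+\nabla(P'(\rho)n')-\mathcal Lu'=-n'D_tu-\rho u'\cdot\nabla u-\dv(\Sigma'+H),\\
&\rho D_t\zeta'-\dv\psi'=-n'D_t\zeta-\rho u'\cdot\nabla\zeta+\dv F_1,\\
&\p_t\psi'+\nabla(u\cdot\psi'+u'\cdot\psi-\zeta')=\nabla F_2 .
\end{aligned}
\end{equation}
Except in $P'$, primes denote first variations, and $\psi'$ is a gradient. In terms of $m'=\rho u'+n'u$ and $q'=\rho\zeta'+n'\zeta$, this is the linearization of \eqref{consV}--\eqref{consP} with the same sources. In particular
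\begin{equation}\label{linV}
(\p_t-\cA)\cV'=-(0,\dv(\Sigma'+\cN'+H)),\qquad \cN'=O(|V||V'|)+\nabla O(|V||V'|).
\end{equation}
In this subsection $O(\cdot)$ stands for a sum of products of the listed factors, with coefficients that are smooth functions of $V$. We shall use three solutions of \eqref{lin}.
\begin{enumerate}
\item[(a)] $U'=\tO U$, with no sources, by rotation invariance.
\item[(b)] $U'=SU$, with $H=\mathbb Su$ and $F=0$. Indeed $(S+1)\p=\p S$ and $(S+1)\mathcal L=\mathcal L(S-1)$.
\item[(c)] The solution $U'=\tO^2U+O(|\tO U|^2)$ defined by $(n',m',q',\psi')=\tO^2(n,m,q,\psi)$. Its sources are the second variations of the fluxes, so
\begin{equation}\label{src}
H=O(|\tO\Phi|^2+|\tO V|^2)+\nabla O(|\tO V|^2),\qquad F=O(|\tO V||\tO\Phi|+|\Phi||\tO V|^2).
\end{equation}
\end{enumerate}

Define a ray norm, a trace norm and its dual by
\begin{gather*}
\|f\|_{\sR}^2=\sup_\theta\int_0^\infty|f|^2dr,\qquad \|f\|_{\sT}^2=\int_0^{2\pi}\sup_{r>0}r|f|^2\,d\theta,\\
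\|f\|_{\sT^*}^2=\int_0^{2\pi}\Big(\int_0^\infty|f|r^{1/2}dr\Big)^2d\theta .
\end{gather*}
The fundamental theorem of calculus and the Cauchy--Schwarz inequality give
\begin{equation}\label{basic}
\|f\|_\sR^2+\|f\|_\sT^2\les\|f\|\|\nabla f\|,\qquad \|fg\|\le\|f\|_\sR\|g\|_\sT,\qquad \|fg\|_{\sT^*}\le\|f\|_\sR\|g\|.
\end{equation}
By duality and Bernstein's inequality,
\begin{equation}\label{bern}
\|\Pi_\lambda f\|_\sT\les\lambda^{1/2}\|\Pi_\lambda f\|,\qquad \|\Pi_\lambda f\|\les\lambda^{1/2}\min\{\|f\|_{\sT^*},\|f\|_{L^{4/3}}\}.
\end{equation}
Set
\[
\|f\|_B=\sum_{\lambda\le1}\lambda^{1/2}\|\Pi_\lambda f\|,\qquad \|f\|_*=\sup_{\lambda\le1}\lambda^{-1/2}\|\Pi_\lambda f\|,\qquad \cK g(t)=\int_0^t\frac{g(s)}{\jb{t-s}}\,ds .
\]
Then $\|f\|_B$ controls $\nabla^k\lo f$ in $\sT$, $L^4$ and $L^\infty$ for $k\ge0$, and in $L^2$ for $k\ge1$. If $(\p_t-\cA)\cV'=(0,\dv Q)$, summing \eqref{semi} over $\lambda\le1$ gives
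\begin{equation}\label{duh}
\begin{aligned}
\|\cV'(t)\|_B&\les\jb t^{-1/2}\|\cV'(0)\|_*+\cK\|Q\|_*,\\
\|\lo\cV'(t)\|&\les\jb t^{-1/4}\|\cV'(0)\|_*+\int_0^t\jb{t-s}^{-3/4}\|Q\|_*\,ds .
\end{aligned}
\end{equation}
Finally, $H^{3/5}(\mathbb S^1)\subset L^\infty$, and $\Omega$ commutes with $|\nabla|$. Hence
\begin{equation}\label{ang}
\int_R^\infty|f(r\omega)|^2dr\les R^{-1}\|\jb\Omega^{3/5}f\|^2,\qquad \|\jb\Omega^{8/5}f\|_{H^k}\les\|\jb\Omega^2f\|^{4/5}\|f\|_{H^{5k}}^{1/5}.
\end{equation}

\subsection{The bootstrap proposition and the proof of the theorems}
To leading order the outgoing director speed is $1+b$, where $b=u_r-n/2$. We measure distance from the displaced front by
\[
y(t,\omega)=\int_0^tb(s,s\omega)\,ds,\qquad W=\min\{\jb{\sigma-y},\jb t\},
\]
and we fix $p=1/100$. The bootstrap hypotheses are
\begin{gather}
\|\Phi\|_{W^{1,\infty}}+\|\Phi\|_\sR+\|\nabla\Phi\|_\sR\le\ep_1\jb t^{-1/2},\label{B1}\\
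\jb t\|\nabla V\|_{W^{1,\infty}}+\jb t^{1/5}\|V\|+\jb t^{2/5}\|\tO V\|_{L^\infty}\le\ep_1,\label{B2}
\end{gather}
and, only when $c=1$,
\begin{equation}\label{B3}
\ell^{p}\|W^p\Phi\|_\sR+\ell^{-p}\|W^p\nabla\Phi\|_\sR\le\ep_1\jb t^{-1/2}.
\end{equation}

\begin{proposition}[Bootstrap proposition]\label{boot}
There are $K,C_*,\kappa_*>0$ with the following property. Let $\ep_1^2\le\ep\le\ep_1\le\kappa_*$. If $c\neq1$, assume also that $\ep_1^2\log(2+T)\le\kappa_*$. Suppose that a solution with data \eqref{data} satisfies \eqref{B1}--\eqref{B3} on $[0,T]$. Then these bounds hold with $C_*\ep$ in place of $\ep_1$, and $\|U\|_{H^K}\le C_*\ep\jb t^{1/100}$. If $c=1$, all estimates of Theorem \ref{T1} hold on $[0,T]$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
System \eqref{sys} is symmetric hyperbolic in $(n,\zeta,\psi)$ and parabolic in $u$. By \cite{Ka} (see also \cite{JLT}), data in $H^K$ with $\|n(0)\|_{L^\infty}$ small have a unique solution $U\in C([0,T];H^K)$, $\nabla u\in L^2H^K$, where $T>0$ depends only on $\|U(0)\|_{H^K}$. The usual $H^K$ estimate, with bounded approximations of the weight $\jb x^3$ inserted, shows that $\jb x^3U\in C([0,T];H^K)$ as well. So all the norms used below are finite, and those in \eqref{B1}--\eqref{B3} are continuous in time.

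Enlarge $C_*\ge 1$ so that \eqref{B1}--\eqref{B3} hold at $t=0$ with $C_*\ep$, and take $\ep_1=2C_*\ep$. For small $\ep$, Proposition \ref{boot} and continuity extend the solution to all times if $c=1$. For general $c$ they extend it as long as $4C_*^2\ep^2\log(2+T)\le\kappa_*$.
\end{proof}

From now on we assume the hypotheses of Proposition \ref{boot}. No constant depends on $T$, $\ep$ or $\ep_1$. Interpolation in \eqref{B2} gives
\begin{equation}\label{Vinf}
\|V\|_{L^\infty}\les\|V\|^{1/2}\|\nabla V\|_{L^\infty}^{1/2}\les\ep_1\jb t^{-3/5},\qquad \|V\|_{L^4}\les\ep_1\jb t^{-1/5}.
\end{equation}
We have $|V'|\approx|\cV'|$. Splitting $\cV'=\lo\cV'+\hi\cV'$ and using \eqref{basic} and \eqref{bern}, we get
\begin{equation}\label{nl}
\|\Sigma'\|+\|\Sigma'\|_*\les\ep_1\jb t^{-1/2}\|\Phi'\|,\qquad \|\cN'\|_*\les\ep_1\jb t^{-1/5}\big(\|\cV'\|_B+\|\hi\cV'\|\big).
\end{equation}
The same bounds hold without primes.

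Let $\delta>0$ be small and let $K\ge10/\delta$ be even. We write
\[
A\preceq X\qquad\text{if}\qquad A\le C\ep\jb t^{C'\delta}X,
\]
where $C'$ is a numerical constant independent of $\delta$ and $K$. Only finitely many such $C'$ occur, and we fix $\delta$ so that $C'\delta<1/100$ for all of them. In such bounds $t^{-a}$ means $\jb t^{-a}$. Sobolev interpolation gives
\begin{equation}\label{IP}
\|f\|\preceq t^{-a},\quad 0\le a\le2,\quad \|f\|_{H^{1/\delta}}\les\ep\jb t^3\qquad\Longrightarrow\qquad \|f\|_{H^{20}}\preceq t^{-a}.
\end{equation}
In Section \ref{s6} we prove, in this order, the energy bounds
\begin{gather}
\|U\|_{H^K}\preceq1,\qquad \|\tO U\|_{H^{K/2-2}}+\|SU\|_{H^{K/2-2}}\les\ep\jb t^2,\tag{E0}\\
\|\tO U\|+\|SU\|\preceq1,\tag{E1}\\
\Gamma(t):=\ep+\|\jb\Omega^2\Phi\|\preceq1.\tag{E2}
\end{gather}
Each statement in Section \ref{s4} lists which of them it needs. The high-norm condition in \eqref{IP} will always follow from (E0).

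\section{Decay estimates}\label{s4}

\subsection{Decay estimates of the fluid}

\begin{lemma}\label{LV}
Assume {\rm(E0)}. Let $U'$ be $U$, $\tO U$ or $SU$, and suppose that $\|U'\|\preceq1$. Then for $0\le k\le10$,
\[
\|V'\|\preceq t^{-1/4},\qquad \|V'\|_B+\|\nabla^kV'\|_\sT+\|\nabla^kV'\|_{L^\infty}+\|\nabla^{k+1}V'\|\preceq t^{-1/2}.
\]
If {\rm(E1)} holds, then also $|\nabla^kV|\preceq t^{-1/2}r^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{IP}, $\|U'\|_{H^{20}}\preceq1$. We use \eqref{consV} if $U'=U$ and \eqref{linV} otherwise. In all cases
\[
\|H\|_*+\|\nabla H\|\preceq t^{-1/2}.
\]
Indeed $H=0$ unless $U'=SU$, and then the bound follows from the case $U'=U$, which we treat first. Moreover
\[
\|\nabla(\Sigma'+\cN')\|\les\big(\|\Phi\|_{W^{1,\infty}}+\|V\|_{W^{2,\infty}}\big)\|U'\|_{H^2}\preceq t^{-1/2}.
\]
So \eqref{semi} gives $\|\hi\cV'\|\preceq t^{-1/2}$. Now \eqref{duh} and \eqref{nl} give
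\[
\|\cV'\|_B\les\ep\jb t^{-1/2+C'\delta}+\ep_1\cK\big(\jb s^{-1/5}\|\cV'\|_B\big).
\]
Multiply by $\jb t^{1/2-C'\delta}$, take the supremum in time and absorb the last term. This gives $\|\cV'\|_B\preceq t^{-1/2}$. The second line of \eqref{duh} then gives $\|\cV'\|\preceq t^{-1/4}$.

Since $|V'-\cV'|\les|V||V'|$, \eqref{Vinf} and \eqref{IP} yield $\|V'-\lo\cV'\|_{H^{20}}\preceq t^{-1/2}$. The stated norms of $V'$ follow. The last claim is the Sobolev inequality on circles, applied with the $\sT$ bounds for $V$ and $\tO V$.
\end{proof}

\subsection{Decay estimates of the angle}
Fix a large constant $t_0$. For $t\ge t_0$ let
\[
\mathcal O=\{|\sigma|\ge t/8\},\qquad \mathcal C=\{|\sigma|\le3t/4\},\qquad G=(\psi_r+\zeta,\ \psi_\theta).
\]
Thus $G$ collects the components of $\Phi$ that are not outgoing. Estimates on $\mathcal O$ or $\mathcal C$ are proved after multiplying by a cutoff function of $\sigma/t$, supported in a slightly larger set.

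\begin{lemma}\label{LP}
Assume {\rm(E0)} and {\rm(E1)}. For $t\ge t_0$ and $k\le3$,
\begin{align}
&\text{on }\mathcal O:&&\|\Phi\|\preceq t^{-1/2},\quad \|\nabla\Phi\|_{H^4}\preceq t^{-1},\quad \|\nabla^k\Phi\|_\sR+\|\nabla^k\Phi\|_{L^\infty}\preceq t^{-3/4},\label{off}\\
&\text{on }\mathcal C:&&|\nabla^k\Phi|\preceq t^{-1/2}\jb\sigma^{-1/4},\quad \|G\|_{H^{20}}\preceq t^{-1/2}.\label{near}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{basic}, \eqref{B1} and Lemma \ref{LV},
\begin{equation}\label{VP}
\big\|(|V|+|\nabla V|)(|\Phi|+|\nabla\Phi|)\big\|\preceq t^{-1}.
\end{equation}
We first argue as Klainerman and Sideris \cite{KS}. Put
\[
Q=|S\Phi|+|\Omega\Phi|+|\Phi|+t(|V||\nabla\Phi|+|\nabla V||\Phi|),
\]
so that $\|Q\|\preceq1$. Substitute \eqref{sys} into $S\Phi=t\p_t\Phi+r\p_r\Phi$, and use $r\p_r\psi_\theta=\p_\theta\psi_r-\psi_\theta$. We find
\[
|t\dv\psi+r\p_r\zeta|+|t\p_r\zeta+r\dv\psi|+tr^{-1}|\Omega\zeta|\les Q .
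\]
Hence $(t+r)|\dv\psi+\p_r\zeta|+|\sigma|(|\dv\psi|+|\nabla\zeta|)\les Q$. With the div-curl estimate for $\jb\sigma\psi$, this gives
\begin{equation}\label{KSi}
\|\jb\sigma\nabla\Phi\|\preceq1,\qquad \|\nabla G\|_{L^2(r\ge t/8)}\preceq t^{-1}.
\end{equation}

Next we bound low frequencies. The energy estimate for \eqref{consP}, together with \eqref{VP} and $\|(q,\psi)(0)\|_{L^1}\les\ep$, gives $\|\Pi_\lambda(q,\psi)\|\preceq\lambda$. Also $\|q-\zeta\|\preceq t^{-1}$. Summing over $\lambda$, we obtain for every $g\in H^1$
\[
\Big|\int g\cdot\Phi\,dx\Big|\preceq\|\nabla g\|+t^{-1}\|g\|.
\]
For $1\le R\le t$, let $\chi_R(\sigma)$ be a cutoff to $|\sigma|\gtrsim R$. The choice $g=\chi_R^2\Phi$ and \eqref{KSi} give $\|\chi_R\Phi\|\preceq R^{-1/2}$. Write $G=M(\omega)\Phi$. The choice $g=\chi^2M^TG$, with $\chi$ the cutoff for $\mathcal C$, gives $\|\chi G\|\preceq t^{-1/2}$.

By \eqref{IP}, these two bounds, and the bound $t^{-1}$ for $\nabla\Phi$ on $\mathcal O$, hold also in $H^{20}$. The remaining bounds in \eqref{off} follow from \eqref{basic} and $\|f\|_{L^\infty}^2\les\|f\|\|\nabla^2f\|$. For the first bound in \eqref{near}, apply $r|f|^2\les\|f\|_{H^1}\|\jb\Omega f\|_{H^1}$ to $f=\nabla^k\Phi$ if $|\sigma|\les1$, and to $f=\chi_R\nabla^k\Phi$ with $R\approx|\sigma|$ otherwise.
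\end{proof}

\begin{lemma}\label{LO}
Assume {\rm(E0)} and {\rm(E1)}. Then
\begin{equation}\label{OP}
\|\tO\Phi\|_\sR+\|\nabla\tO\Phi\|_\sR+\|\tO\Phi\|_{L^\infty}\les\ep_1\jb t^{-1/2+C'\delta}(\Gamma/\ep)^{4/5}.
\end{equation}
If {\rm(E2)} also holds, then on $\mathcal C$, for $k\le4$,
\begin{equation}\label{GR}
\|\nabla^k\Phi\|_\sR+\|\nabla^k\Omega\Phi\|_\sR\preceq t^{-1/2},\qquad \|\nabla^kG\|_\sR+\|\nabla^k\Omega G\|_\sR\preceq t^{-3/5}.
\end{equation}
\end{lemma}

\begin{proof}
For $t\le t_0$, \eqref{OP} follows from (E0). For $t\ge t_0$ we may replace $\tO$ by $\Omega$, by \eqref{B1}. The $L^\infty$ bound follows from the two ray bounds. On $r\ge t/4$ the ray bounds follow from \eqref{ang}.

Let $f$ be $\Phi$ cut off to $r\le t/2$, so that $\|\nabla f\|_{H^3}\preceq t^{-1}$. Agmon's inequality on circles, and then \eqref{basic} with interpolation, give
\[
\|\Omega f\|_\sR^2\les\|r^{-1}\Omega f\|\|\Omega^2f\|\les\|\nabla f\|\,\Gamma,\qquad
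\|\nabla\Omega f\|_\sR^2\les\|\nabla\Omega f\|_{H^1}^2\les\|\nabla^2f\|_{H^2}\,\Gamma .
\]
This proves \eqref{OP}, since $\Gamma\ge\ep$. The bounds \eqref{GR} follow from \eqref{ang} and \eqref{near}.
\end{proof}

\subsection{The velocity gradient}
We need an elementary lemma.

\begin{lemma}\label{ODE}
Let $\p_rh=k(h+g)+e$ on $I=[r_0-R,r_0+R]$, where all functions are real and $|k-k(r_0)|\le1/R$. Then
\[
|h(r_0)|\les R^{-1}\sup_{r\in I}\Big|\int_{r_0}^rh\Big|+R\sup_I|e|+\min\Big\{\sup_I|g|,\ R\sup_I|kg|\Big\}.
\]
\end{lemma}

\begin{proof}
By reflection we may assume $k(r_0)\ge0$. On $[r_0,r_0+R]$ put $J(r)=\int_{r_0}^rk$. Then $J(r)\ge k(r_0)(r-r_0)-1$, so $\exp(-J)\les1$ and $\int|k|\exp(-J)\les1$. We have
\[
h(r)=\exp(J(r))\Big(h(r_0)+\int_{r_0}^r\exp(-J)(kg+e)\Big),
\]
and the integral is bounded by a constant times the last two terms of the claim. If $|h(r_0)|$ exceeds twice this bound, then $h$ keeps its sign and $|h|\gtrsim|h(r_0)|$ on $[r_0,r_0+R]$. In that case the first term controls $|h(r_0)|$.
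\end{proof}

\begin{proposition}\label{grad}
Assume {\rm(E0)--(E2)}, and let $t\ge t_0$. Then
\[
|\nabla V|\les\|\Phi\|_{L^\infty}^2+\ep t^{-21/20+C'\delta},\qquad |\nabla^2V|\les\|\Phi\|_{W^{1,\infty}}^2+\ep t^{-21/20+C'\delta}.
\]
For $|\sigma|\ge t/4$ the terms with $\Phi$ can be omitted. If $c=1$ and $|\sigma|\le t/2$, then with $v=\p_ru_r$ and $g=\frac12\psi_r^2$,
\begin{equation}\label{profile}
|\nu\p_rn-g|+|\nu v-g|+|\p_r(\nu v-g)|\preceq t^{-21/20}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Away from the cone.} Let $\chi_0(\sigma/t)$ be supported in $\mathcal O$ and equal to $1$ for $|\sigma|\ge t/4$. By \eqref{consV}, $Q=(\p_t-\cA)(\chi_0\cV)$ satisfies
\[
\|Q\|\les t^{-1}\|V\|_{H^1}+\|\Phi\|_{L^\infty(\mathcal O)}\|\nabla\Phi\|_{L^2(\mathcal O)}+\|V\|_{W^{1,\infty}}\|\nabla V\|_{H^1}\preceq t^{-11/10}.
\]
By \eqref{IP} the same bound holds in $H^4$. By \eqref{semi}, $\|\nabla e^{\tau\cA}f\|_{W^{1,\infty}}\les\jb\tau^{-1}\|f\|_{H^4}$. Duhamel's formula on $[t/2,t]$ now gives $|\nabla V|+|\nabla^2V|\preceq t^{-11/10}$ for $|\sigma|\ge t/4$.

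\emph{Step 2. Near the cone.} On $\mathcal C$, Lemma \ref{LV} gives $|\nabla^kV|\preceq t^{-1}$ and $|\nabla^k\tO V|+|\nabla^kSV|\preceq t^{-1/2}$. So every derivative of $V$ containing a tangential direction is $\preceq t^{-3/2}$. Moreover $\p_tV=-\beta\p_rV+t^{-1}SV$, where $\beta=r/t$. By \eqref{GR}, $|\psi_\theta\dv\psi|\preceq t^{-11/10}$ and $|\psi_r\dv\psi-\p_rg|\preceq t^{-3/2}$. The fluid equations therefore reduce to
\begin{equation}\label{radial}
\beta\p_rn=v+e_1,\qquad \nu\p_rv=\Big(\frac{c^2}\beta-\beta\Big)v+\p_rg+e_2,\qquad \mu\p_r^2u_\theta=-\beta\p_ru_\theta+e_3,
\end{equation}
where $|e_1|+|\p_re_1|+|e_2|+|e_3|\preceq t^{-11/10}$.

Apply Lemma \ref{ODE} with $R=t^{1/20}$, $h=\nu v-g$ and $k=(c^2/\beta-\beta)/\nu$. We have
\[
\Big|\int_{r_0}^rh\Big|\les\sup_{\mathcal C}|u|+\|\Phi\|_\sR^2\preceq t^{-1}.
\]
Hence $|h|\les\|\Phi\|_{L^\infty}^2+\ep t^{-21/20+C'\delta}$ for $|\sigma|\le t/2$. The same lemma, with $g=0$, gives $|\p_ru_\theta|\preceq t^{-21/20}$. The other radial derivatives of order at most two are read off from \eqref{radial}.

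If $c=1$, then $|k|+|\beta-1|\les|\sigma|/t$. So $|kg|+|(\beta-1)g|\preceq t^{-3/2}$ by \eqref{near}. The second entry of the minimum in Lemma \ref{ODE} gives $|h|\preceq t^{-21/20}$, and \eqref{profile} follows from \eqref{radial}.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2} weighted estimates}\label{s5}

By \eqref{semi} and \eqref{bern}, for every $c$,
\begin{equation}\label{crude}
\|e^{\tau\cA}\lo(0,\dv H)\|_\sT\les\jb\tau^{-1}\|H\|_*\les\jb\tau^{-1}\|H\|_{\sT^*}.
\end{equation}
This just fails to be integrable in $\tau$. The next proposition removes the resulting logarithm when $c=1$. It plays the role of the bound $u/\jb{t-r}\in L^2L^2$ in \cite{HJZ}.

\begin{proposition}\label{trace}
Let $c=1$. For a matrix field $H$, put $\cM(t)=\int_{t/2}^te^{(t-s)\cA}\lo(0,\dv H(s))\,ds$. Then for $T'\le T$,
\[
\int_0^{T'}\ell^{2p}\|W^{-p}\cM\|_\sT^2\,dt\les\int_0^{T'}\ell^{2p}\|W^pH\|_{\sT^*}^2\,dt .
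\]
\end{proposition}

\begin{proof}
Write $\tau=t-s$. By \eqref{crude} we may discard $\tau\le\tau_0$, for any fixed large $\tau_0$. Since $\ell(s)\approx\ell(t)$, it is enough to prove the estimate without $\ell$ for $t\in[\Theta,2\Theta]$ and $s\in[t/2,t-\tau_0]$, uniformly in $\Theta$. Then $\tau\le\Theta$. By \eqref{B2} and \eqref{Vinf}, on these times
\begin{equation}\label{ybd}
|y|\les\Theta^{2/5},\qquad |\p_ty|\les\Theta^{-3/5},\qquad |\p_\theta y|\les\Theta^{3/5}.
\end{equation}

\emph{Step 1. An explicit kernel.} We use the approximation of Hoff and Zumbrun \cite{HZ}. Let $\mathbb P$ be the Leray projection, $\mathbb Q=1-\mathbb P$, and
\[
\mathcal S_\tau f=\Big(-\frac{\sin\tau|\nabla|}{|\nabla|}e^{\nu\tau\Delta/2}\dv f,\ \ \cos(\tau|\nabla|)e^{\nu\tau\Delta/2}\mathbb Qf+e^{\mu\tau\Delta}\mathbb Pf\Big).
\]
On the acoustic pair at frequency $|\xi|=k$, the symbol of $\cA$ is $-\frac12\nu k^2+M_0$, where
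\[
M_0=\begin{pmatrix}\nu k^2/2&-ik\\-ik&-\nu k^2/2\end{pmatrix},\qquad M_0^2=-\big(k^2-\tfrac14\nu^2k^4\big)I .
\]
For small $k$, $e^{\tau M_0}$ therefore differs from the wave group by $O(k+\tau k^3)$. With \eqref{semi}, it follows that $e^{\tau\cA}\lo(0,\cdot)-\mathcal S_\tau$ has symbol $O(|\xi|e^{-\kappa\tau|\xi|^2})$. By \eqref{bern}, this difference contributes $O(\tau^{-3/2})$ to \eqref{crude}, which is integrable. So it suffices to treat $\mathcal S_\tau\dv H=\cG_\tau*H$. This operator commutes with rotations and has norm $O(\tau^{-1})$ from $\sT^*$ to $\sT$.

We claim that for $|z|\ge\tau-\sqrt\tau$,
\begin{equation}\label{ker}
|\cG_\tau(z)|+\tau^{1/2}|\nabla\cG_\tau(z)|\les\tau^{-7/4}e^{-\kappa(|z|-\tau)^2/\tau}.
\end{equation}
Use the identities
\[
\cos(\tau|\nabla|)\mathbb Q=\mathbb Q+\frac{1-\cos\tau|\nabla|}{|\nabla|^2}\nabla\dv,\qquad
e^{\nu\tau\Delta/2}\mathbb Q+e^{\mu\tau\Delta}\mathbb P=e^{\mu\tau\Delta}+\int_{\mu\tau}^{\nu\tau/2}\nabla\dv e^{a\Delta}\,da .
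\]
The pure heat terms are exponentially small in the region of \eqref{ker}. The other entries of $\cG_\tau$ have the form $E_\tau*\nabla^2h$ or $\tilde E_\tau*\nabla^3h$, where $h$ is the heat kernel at time $\nu\tau/2$. The kernels $E_\tau,\tilde E_\tau$ are supported in $|x|\le\tau$, where
\[
E_\tau=\frac1{2\pi}(\tau^2-|x|^2)^{-1/2},\qquad \tilde E_\tau=\frac1{2\pi}\operatorname{arccosh}\frac\tau{|x|}.
\]
The part $|x|\le\tau/2$ again gives exponentially small terms. For $|x|\ge\tau/2$ we have $E_\tau\les\tau^{-1/2}(\tau-|x|)^{-1/2}$ and $\tilde E_\tau\les\tau^{-1/2}(\tau-|x|)^{1/2}$. Integrating against $\tau^{-1}e^{-\kappa|z-x|^2/\tau}$ gives $\tau^{-3/4}$ and $\tau^{-1/4}$ respectively, times the Gaussian factor in \eqref{ker}. Each derivative on $h$ adds $\tau^{-1/2}$. This proves \eqref{ker}.

\emph{Step 2. The flat model.} Let $k_\tau(\eta)=\cG_\tau(\tau,\eta)$, $\eta\in\R$, and $Y=|\eta|\tau^{-3/4}$. At $z=(\tau,\eta)$ we have $|z|-\tau\gtrsim\sqrt\tau\min(Y,Y^2)$. Rotation invariance gives $|\p_\theta\cG_\tau|\les|\cG_\tau|$. Hence \eqref{ker} yields
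\[
|k_\tau|+\tau^{3/4}|\p_\eta k_\tau|\les\tau^{-7/4}e^{-\kappa Y}.
\]

The integral $\int k_\tau\,d\eta$ is the value at $z_1=\tau$ of the one-dimensional kernel whose symbol is that of $\mathcal S_\tau\dv$ at $\xi_2=0$. The entries of this symbol are multiples of
\[
\xi_1\sin(\tau\xi_1)e^{-\nu\tau\xi_1^2/2},\qquad \xi_1\cos(\tau\xi_1)e^{-\nu\tau\xi_1^2/2},\qquad \xi_1e^{-\mu\tau\xi_1^2}.
\]
So $\int k_\tau\,d\eta$ is a combination of derivatives of one-dimensional heat kernels at the points $0$, $\tau$ and $2\tau$. \emph{The derivative at $0$ vanishes}, and the others are $O(e^{-\kappa\tau})$. Consequently
\begin{equation}\label{khat}
|\hat k_\tau(\varsigma)|\les\tau^{-1}\min\big\{\tau^{3/4}|\varsigma|,\ (\tau^{3/4}|\varsigma|)^{-1}\big\}+e^{-\kappa\tau}.
\end{equation}

Express all tensors in the polar frame, and define
\[
\bar H(s,\theta)=\int_0^\infty H\,r^{1/2}dr,\qquad \cM^\flat_\tau H(t,\theta)=\int_\R k_\tau(t\vartheta)\,\bar H(t-\tau,\theta-\vartheta)\,t\,d\vartheta .
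\]
On the Fourier mode $e^{ij\theta}$ this is multiplication by $\hat k_\tau(j/t)$. Since $t\approx\Theta$, \eqref{khat} bounds the multiplier by a function of $\tau$ whose integral is $O(1)$, uniformly in $j$. By Young's inequality and Plancherel's theorem,
\begin{equation}\label{flat}
\Big\|\int\cM^\flat_\tau H\,d\tau\Big\|_{L^2_tL^2_\theta}\les\|\bar H\|_{L^2_tL^2_\theta}\le\|H\|_{L^2_t\sT^*}.
\end{equation}

\emph{Step 3. Comparison.} Put $a(\tau)=\tau^{-p/4}+\Theta^{-1/10}+\tau/\Theta$, so that $\int_1^\Theta a(\tau)\tau^{-1}d\tau\les1$. In view of \eqref{flat}, it remains to show that
\begin{equation}\label{cmp}
\big\|W^{-p}\big(\cG_\tau*H(s)-r^{-1/2}\cM^\flat_\tau H\big)\big\|_\sT\les\tau^{-1}a(\tau)\|W^pH(s)\|_{\sT^*}.
\end{equation}
Both operators have norm $O(\tau^{-1})$ from $\sT^*$ to $\sT$. So the regions where $W>\tau^{1/4}$, at the source or at the target, contribute $O(\tau^{-1-p/4})$.

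Let $x=r\omega$ be a target point and $x'=r'\omega'$ a source point, with $W\le\tau^{1/4}$ at both. Let $\vartheta=\theta-\theta'\in[-\pi,\pi]$ and $Y=t|\vartheta|\tau^{-3/4}$. By \eqref{ybd}, $r-r'=\tau+\varsigma$ with
\[
|\varsigma|\les\tau^{1/4}+\tau\Theta^{-3/5}+\Theta^{3/5}|\vartheta|\les\sqrt\tau\,\jb Y\big(\tau^{-1/4}+\Theta^{-1/10}\big).
\]
Also $rr'=t^2(1+O(a))$. Rotate so that $\omega=e_1$, and compare $z=x-x'$ with $z^\flat=(\tau,t\vartheta)$. We have $|z|^2=(\tau+\varsigma)^2+4rr'\sin^2(\vartheta/2)$. If $\tau_0$ is large, it follows that
\[
\min(|z|,|z^\flat|)\ge\tau+\sqrt\tau(\kappa Y-1),\qquad \big||z|-|z^\flat|\big|\les\sqrt\tau\,\jb Y^4a .
\]
Both $z$ and $z^\flat$ make an angle $O(\jb Y\tau^{-1/4})$ with $e_1$. The polar frames at $x$ and $x'$ differ by $|\vartheta|\les Y\Theta^{-1/4}$. Rotation invariance and \eqref{ker} therefore give, in polar frames,
\[
\big|(rr')^{1/2}\cG_\tau(x-x')-t\,k_\tau(t\vartheta)\big|\les a\,t\,\tau^{-7/4}e^{-\kappa Y}.
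\]
The part $|\vartheta|>\pi$ of $\cM^\flat_\tau$ obeys the same bound, because $Y\gtrsim\Theta^{1/4}$ there. The right side does not depend on $r$ or $r'$, and its integral in $\vartheta$ is $O(a/\tau)$. Young's inequality on the circle gives \eqref{cmp}.
\end{proof}

\section{Energy estimates}\label{s6}

\begin{proposition}\label{energy}
The bounds {\rm(E0)}, {\rm(E1)} and {\rm(E2)} hold on $[0,T]$.
\end{proposition}

\subsection{The Sobolev estimate}
Following Matsumura and Nishida \cite{MN}, let
\begin{align*}
\mathcal E&=\frac12\sum_{|\alpha|\le K}\int\Big(\frac{P'(\rho)}\rho|\p^\alpha n|^2+\rho|\p^\alpha u|^2+\rho|\p^\alpha\zeta|^2+|\p^\alpha\psi|^2\Big)+\kappa\sum_{|\alpha|<K}\int\p^\alpha u\cdot\nabla\p^\alpha n,\\
\mathcal D&=\|\nabla u\|_{H^K}^2+\|\nabla n\|_{H^{K-1}}^2 .
\end{align*}
For small $\kappa$, $\mathcal E\approx\|U\|_{H^K}^2$. Divide the second and third equations of \eqref{sys} by $\rho$, apply $\p^\alpha$, and use Moser's inequalities, in particular
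\[
\|[\p^\alpha,a]f\|\les\|\nabla a\|_{L^\infty}\|f\|_{H^{K-1}}+\|\nabla a\|_{H^{K-1}}\|f\|_{L^\infty}.
\]
The principal first-order terms cancel. The viscosity and the cross term produce $-\kappa'\mathcal D$ for some $\kappa'>0$. The remaining terms are bounded as follows.
\begin{itemize}
\item Derivatives of the coefficients and commutators in the fluid equations contribute $O(\|\nabla V\|_{W^{1,\infty}}(\mathcal E+\mathcal D)+\|\Phi\|_{W^{1,\infty}}^2\mathcal E+\|V\|_{L^\infty}\mathcal D)$.
\item After one integration by parts, the stress contributes $O(\|\Phi\|_{L^\infty}\mathcal E^{1/2}\mathcal D^{1/2})$.
\item The director equations contribute $O(\|\nabla V\|_{L^\infty}\mathcal E+\|\Phi\|_{W^{1,\infty}}\mathcal E^{1/2}\mathcal D^{1/2})$.
\end{itemize}
By \eqref{B1}, \eqref{B2} and \eqref{Vinf}, all of these are $O(\ep_1\mathcal D+\ep_1\jb t^{-1}\mathcal E)$. Hence $\|U\|_{H^K}\les\ep\jb t^{C\ep_1}\les\ep\jb t^\delta$.

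Next, \eqref{etot} gives $\int e\les\ep^2$ and
\[
\frac d{dt}\int\jb x^4e\les\int\jb x^3e\le\Big(\int\jb x^4e\Big)^{3/4}\Big(\int e\Big)^{1/4}.
\]
So $\|\jb x^2U\|\les\ep\jb t^2$. Interpolating with the $H^K$ bound gives $\|\jb xU\|_{H^{K/2}}\les\ep\jb t^2$. Since \eqref{sys} bounds $\p_tU$ in $H^{K-2}$, (E0) follows.

\subsection{The linearized system}

\begin{lemma}\label{Llin}
Let $U'$ solve \eqref{lin} on $[0,T]$, and let $\delta\le\delta'\le1/10$. Suppose that
\[
\|\jb xU'(0)\|\le A,\qquad \|H\|+\|H\|_*\le A\jb t^{-1/2+\delta'},\qquad \|\nabla F\|\le A\jb t^{-1+\delta'}.
\]
Then $\|U'(t)\|\les A\jb t^{\delta'+\delta}$.
\end{lemma}

\begin{proof}
Put $\Lambda=|\nabla|\jb\nabla^{-1}$ and
\[
I(t)=\int_0^t\frac{\|U'\|^2}{\jb s}\,ds,\qquad D=\|\nabla u'\|+\|\Lambda\cV'\|,\qquad N(t)=A^2\jb t^{2\delta'+\delta}.
\]

\emph{Step 1. The fluid.} By \eqref{sys}, \eqref{B1} and \eqref{B2}, $|D_tu|\les\ep_1\jb t^{-1}$. The first two equations of \eqref{lin} then give
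\[
\frac d{dt}\int\Big(\frac{P'(\rho)}\rho n'^2+\rho|u'|^2\Big)+\mu\|\nabla u'\|^2\les\ep_1\jb t^{-1}\|U'\|^2+\|H\|^2 .
\]
Next use $\p_tn'=-\dv m'$ and $\p_tm'+c^2\nabla n'=\dv\big(\mathbb Su'-\Sigma'-H+O(|V||V'|)\big)$. Together with $\|\Lambda m'\|\les\|\nabla u'\|+\|V\|_{L^\infty}\|V'\|$, they give
\[
\frac d{dt}\int m'\cdot\nabla\jb\nabla^{-2}n'+\frac{c^2}2\|\Lambda n'\|^2\les\|\nabla u'\|^2+\ep_1\jb t^{-1}\|U'\|^2+\|H\|^2 .
\]
Adding a small multiple of this to the previous inequality, we get
\begin{equation}\label{fl}
\|V'(t)\|^2+\int_0^tD^2\,ds\les N+\ep_1I .
\end{equation}

\emph{Step 2. The good unknown.} Let $\ep_2=\ep_1^2$ if $c=1$, and $\ep_2=\ep_1^2\log(2+T)$ otherwise. We claim that
\begin{equation}\label{good}
\int_0^t\jb s\,\big\||V'||\nabla\Phi|\big\|^2ds\les N+(\ep_1+\ep_2)^2I .
\end{equation}
Write $\cV'=\hi\cV'+\cM_0+\mathcal R$, where
\[
\cM_0(t)=-\int_0^te^{(t-s)\cA}\lo(0,\dv\Sigma')\,ds .
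\]
Since $\|\hi\cV'\|\les D$, the term $\hi\cV'$ satisfies \eqref{good} by \eqref{B1} and \eqref{fl}.

The operators $\jb t^{-1/10}\cK$ and $\cK\jb s^{-1/10}$ are bounded on $L^2(0,\infty)$. Indeed, for $s\le t/2$ this is Hardy's inequality, and for $s\ge t/2$ their kernels are $O(\jb{t-s}^{-11/10})$. Apply the first operator with \eqref{duh}, \eqref{nl} and \eqref{fl}, and absorb the small term. We obtain
\[
\int_0^t\jb s^{-1/5}\|\cV'\|_B^2\,ds\les N+\ep_1I .
\]
Now $\|\mathcal R\|_\sT\les A\jb t^{-1/2}+\cK(\|\cN'\|_*+\|H\|_*)$. So the second operator gives $\int_0^t\|\mathcal R\|_\sT^2\les N+\ep_1I$. By \eqref{basic} and \eqref{B1}, $\mathcal R$ satisfies \eqref{good}.

For $\cM_0$, the bounds \eqref{crude} and \eqref{nl} give $\int_0^t\|\cM_0\|_\sT^2\les\ep_1^2\log^2(2+T)\,I$. This proves \eqref{good} when $c\neq1$. Let $c=1$. By Hardy's inequality, the part $s\le t/2$ of $\cM_0$ satisfies the same bound without the logarithm. For the remaining part $\cM$, \eqref{basic} and \eqref{B3} give
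\[
\jb t^{1/2}\big\||\cM||\nabla\Phi|\big\|\les\ep_1\ell^p\|W^{-p}\cM\|_\sT,\qquad \ell^p\|W^p\Sigma'\|_{\sT^*}\les\ep_1\jb t^{-1/2}\|\Phi'\|.
\]
By Proposition \ref{trace}, its contribution to \eqref{good} is $O(\ep_1^4I)$. This proves the claim.

\emph{Step 3. The director.} The last two equations of \eqref{lin} give
\[
\frac d{dt}\int(\rho\zeta'^2+|\psi'|^2)\les\ep_1\jb t^{-1}\|\Phi'\|^2+\|\Phi'\|\Big(\ep_1\jb t^{-1/2}D+\big\||V'||\nabla\Phi|\big\|+\|\nabla F\|\Big).
\]
Integrate in time, and use the Cauchy--Schwarz inequality with \eqref{fl} and \eqref{good}. We get
\[
\|U'(t)\|^2\les N+(NI)^{1/2}+(\ep_1+\ep_2)I .
\]
If $\kappa_*$ is small, this implies $\|U'\|^2\le CN+\delta I$. Gronwall's inequality gives $I\les N$, and the lemma follows.
\end{proof}

\subsection{Proof of (E1) and (E2)}
Lemma \ref{Llin} gives $\|\tO U\|\preceq1$ at once. For $U'=SU$, Lemma \ref{LV} with $U'=U$ gives
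\[
\|\mathbb Su\|+\|\mathbb Su\|_*\les\|\nabla u\|+\|u\|_B\preceq t^{-1/2}.
\]
So Lemma \ref{Llin} applies again, and (E1) holds.

Now take the solution (c) of Section \ref{s3}. Let $\mathsf a(t)$ be the left side of \eqref{OP}. From \eqref{src}, \eqref{basic}, \eqref{bern} and Lemma \ref{LV} we get
\[
\|H\|+\|H\|_*\preceq\mathsf a+t^{-1/2},\qquad \|\nabla F\|\preceq t^{-1/2}\mathsf a+t^{-1}.
\]
For $\delta_2$ to be chosen, let $X=\ep^{-1}\sup_{[0,T]}\jb t^{-\delta_2}\Gamma(t)$, so that $1\le X<\infty$. By \eqref{OP}, Lemma \ref{Llin} applies with $A\approx\ep X^{4/5}$ and $\delta'=\frac45\delta_2+C'\delta$. Since $\Gamma\les\|U'\|+\ep\jb t^{C'\delta}$, we obtain
\[
\Gamma(t)\les\ep X^{4/5}\jb t^{\frac45\delta_2+C''\delta}
\]
with a numerical constant $C''$. The choice $\delta_2=5C''\delta$ gives $X\les X^{4/5}$, so $X\les1$. This is (E2), and Proposition \ref{energy} is proved. \qed

\section{Proof of Proposition \ref{boot}}\label{s7}

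All results of Section \ref{s4} are now available. For $t\le t_0$ the required upper bounds follow from (E0), so let $t\ge t_0$. Lemma \ref{LV} and Proposition \ref{grad} give \eqref{B2} with $C\ep$ in place of $\ep_1$, because $\ep_1^2\le\ep$. It remains to treat $\Phi$.

\smallskip
\emph{Step 1. The equation along rays.} Let $\chi$ be supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Put
\[
w=\tfrac12\chi(\sigma/t)\,r^{1/2}(\psi_r-\zeta),\qquad \mathsf D=\p_t+(1+b)\p_r,\qquad v=\p_ru_r .
\]
Fix $\theta$. In this section, norms of $w$ and of the error terms are taken in $r$, and all estimates are uniform in $\theta$. By \eqref{sys},
\begin{align*}
\p_t\psi_r&=\p_r\zeta-\p_r(u_r\psi_r+u_\theta\psi_\theta),\\
\p_t\zeta&=\rho^{-1}\big(\p_r\psi_r+r^{-1}\psi_r+r^{-1}\p_\theta\psi_\theta\big)-u_r\p_r\zeta-r^{-1}u_\theta\Omega\zeta .
\end{align*}
Subtract these equations. With $a=\frac12(\psi_r-\zeta)$ we have $\psi_r=a+O(G)$ and $\zeta=-a+O(G)$. Hence $\mathsf Da+\frac{a}{2r}+\frac12va$ is a sum of terms of the forms
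\[
r^{-1}(G,\Omega G),\qquad (V,\nabla V)(G,\nabla G),\qquad r^{-1}V(\Phi,\Omega\Phi),\qquad V^2\nabla\Phi .
\]
On $\mathcal C$ we have $|\nabla^kV|\preceq t^{-1}$. We use \eqref{GR} for these terms, and \eqref{off} for the terms in which $\mathsf D$ falls on the cutoff. The result is
\begin{equation}\label{w}
\mathsf Dw+\tfrac12vw=\mathsf e,\qquad \mathsf D\p_rw+(\p_rb+\tfrac12v)\p_rw+\tfrac12(\p_rv)w=\p_r\mathsf e,
\end{equation}
where $\|\mathsf e\|_{H^2}\preceq t^{-11/10}$.

Conversely, \eqref{off} and \eqref{GR} give the pointwise bounds
\begin{equation}\label{back}
|\Phi|\les t^{-1/2}|w|+\mathsf r,\qquad |\nabla\Phi|\les t^{-1/2}|\p_rw|+\mathsf r,\qquad \|\mathsf r\|_\sR+\|\mathsf r\|_{L^\infty}\preceq t^{-3/5}.
\end{equation}

\smallskip
\emph{Step 2. General $c$.} By Proposition \ref{grad},
\[
|\p_rb|+|v|+|\p_rv|\les\ep_1^2t^{-1}+\ep t^{-26/25}.
\]
Apply Gronwall's inequality to \eqref{w}, in $L^2$ and along characteristics. This gives $\|(w,\p_rw)\|_{L^2\cap L^\infty}\les\ep\exp(C\ep_1^2\log t)$. When $\ep_1^2\log(2+T)\le\kappa_*$, the right side is $O(\ep)$. Then \eqref{back} improves \eqref{B1}, and the proposition is proved for $c\ne1$.

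\smallskip
\emph{Step 3. The case $c=1$.} Let $\gamma=1/(4\nu)$. By Proposition \ref{grad}, \eqref{off}, \eqref{near} and \eqref{GR}, for all $r$,
\begin{equation}\label{coef}
\Big|\p_rb-\frac{\gamma w^2}t\Big|+\Big|\frac v2-\frac{\gamma w^2}t\Big|+\Big|\p_r\Big(\frac v2-\frac{\gamma w^2}t\Big)\Big|\preceq t^{-21/20}.
\end{equation}
So \eqref{w} and \eqref{B1} give
\begin{equation}\label{damp}
\mathsf Dw+\frac\gamma tw^3=\mathsf e_1,\qquad \mathsf D\p_rw+\frac{4\gamma}tw^2\p_rw=\mathsf e_2,\qquad \|\mathsf e_j\|_{L^2\cap L^\infty}\les\ep t^{-26/25}.
\end{equation}
The errors are supported in $|\sigma|\le t/2$.

Along characteristics, \eqref{damp} gives $|w|+|\p_rw|\les\ep$. For $t_0\le t_1<t$, comparison with the equation $\dot z=-\gamma z^3/t$ gives
\[
|w(t)|\le\big(2\gamma\log(t/t_1)\big)^{-1/2}+C\ep t_1^{-1/25}.
\]
Taking $t_1=\sqrt t$ for $t\geq t_0^2$, we conclude that
\begin{equation}\label{winf}
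\|w\|_{L^\infty}\les\ep\,\ell^{-1/2}.
\end{equation}

Now let $f$ be $w$ or $\p_rw$, with error $\mathsf e_j$, and let $1<\mathsf q\le2$. Let $\varpi>0$ be a Lipschitz weight with $\mathsf D\varpi\les\ep t^{-26/25}\varpi$. In $\frac d{dt}\int|\varpi f|^{\mathsf q}dr$, transport produces the factor $\p_rb$. By \eqref{coef}, the damping in \eqref{damp} dominates this factor up to $O(\ep t^{-26/25})$. Hence
\begin{equation}\label{Lq}
\frac d{dt}\|\varpi f\|_{L^{\mathsf q}}\les\ep t^{-26/25}\|\varpi f\|_{L^{\mathsf q}}+\|\varpi\mathsf e_j\|_{L^{\mathsf q}}.
\end{equation}
With $\varpi=1$ and $\mathsf q=2$ we get $\|(w,\p_rw)\|_{L^2}\les\ep$. By \eqref{back}, this and the pointwise bounds improve \eqref{B1}.

With $\mathsf q=15/8$ we have $\|\mathsf e_1\|_{L^{\mathsf q}}\les t^{1/30}\|\mathsf e_1\|_{L^2}$, which is integrable in time. So $\|w\|_{L^{15/8}}\les\ep$. Together with \eqref{winf}, this gives
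\begin{equation}\label{wL2}
\|w\|_{L^2}^2\le\|w\|_{L^{15/8}}^{15/8}\|w\|_{L^\infty}^{1/8}\les\ep^2\ell^{-1/16}.
\end{equation}

\smallskip
\emph{Step 4. Localization around the front.} Let $W_0=\jb{\sigma-y}$. By the definition of $y$,
\[
\mathsf D(\sigma-y)=b(t,r\omega)-b(t,t\omega).
\]
Lemma \ref{LV} gives $|y|\preceq1$, so $|\sigma|\les t^{C'\delta}W_0$. Integrating \eqref{coef} from $t$ to $r$, we find a constant $C_1\ge1$ such that
\[
\mathsf DW_0\le C_1\ep^2t^{-1}+C\ep t^{-26/25}W_0 .
\]
Since $d\ell/dt\ge\ep^2/(2t)$, the weight $\varpi=\max\{W_0/\ell,\,2C_1\}^{1/30}$ is admissible in \eqref{Lq}. It is $O(t^{1/30})$ on the support of the errors. Therefore
\[
\|W^{1/30}(w,\p_rw)\|_{L^2}\les\ep\,\ell^{1/30}.
\]
Interpolate this with \eqref{wL2}, and with $\|\p_rw\|_{L^2}\les\ep$. Since $p=\frac3{10}\cdot\frac1{30}$, we get
\[
\|W^pw\|_{L^2}\les\ep\,\ell^{-7/320+p}\le\ep\,\ell^{-p},\qquad \|W^p\p_rw\|_{L^2}\les\ep\,\ell^p .
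\]
As $W\le\jb t$, \eqref{back} now improves \eqref{B3}.

\smallskip
\emph{Step 5. The remaining estimates of Theorem \ref{T1}.} The bound $\|\Phi\|_{L^\infty}\les\ep\jb t^{-1/2}\ell^{-1/2}$ follows from \eqref{back} and \eqref{winf}. By Lemma \ref{LP} and \eqref{wL2},
\[
E_d\les\sup_\theta\|w\|_{L^2}^2+\ep^2t^{-1+C'\delta}\les\ep^2\ell^{-1/16}.
\]
Finally, \eqref{ed} and Proposition \ref{grad} give, for all $t\in[0,T]$,
\[
\Big|\frac{dE_d}{dt}\Big|\les\|\nabla u\|_{L^\infty}E_d\les\Big(\frac{\ep^2}{(1+t)\ell}+\ep\jb t^{-26/25}\Big)E_d .
\]
Hence $E_d(t)\ge e^{-C\ep}\ell(t)^{-C}E_d(0)$. This completes the proof of Proposition \ref{boot}. \qed

\end{document}
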